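# The sharp bound for balanced convex partitions of lines in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be finite families of lines in the plane, neither containing two parallel lines. We prove that for every $r$ the plane has a convex partition into $r$ parts, each containing all pairwise intersections of some $\lceil |A|^{1/r}\rceil$ lines of $A$ and of some $\lceil |B|^{1/r}\rceil$ lines of $B$. This is best possible for all $r$, $|A|$ and $|B|$. It improves the bound $r^{\ln(2/3)}n^{1/r}-2r$ of Xue and Soberón. The main new tool is a sharp Erdős–Szekeres inequality for convex partitions into three parts.

## 1. Introduction

A *family* is a finite nonempty set of lines in $\mathbb R^2$, no two parallel. Write $I(A)$ for the set of pairwise intersection points of a family $A$. A set $C$ *encloses* $A$ if $I(A)\subseteq C$. Put
$$\mu_A(C)=\max\{|A'| : A'\subseteq A,\ I(A')\subseteq C\}.$$
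As in [6], a *convex partition* is a list of closed convex sets that cover the plane and have pairwise disjoint interiors.

### Previous results

Dujmović and Langerman [2] proved that for any two families $A,B$ there is a line whose two closed sides both satisfy $\mu_A\ge |A|^{1/2}$ and $\mu_B\ge |B|^{1/2}$. When $r$ is a power of two, iteration gives a convex partition into $r$ parts with $\mu_A\ge|A|^{1/r}$ and $\mu_B\ge |B|^{1/r}$ in every part.

For general $r$, the best result I know of is due to Xue and Soberón [6]. If $A\cup B$ is in general position, there is a convex partition $(C_1,\dots,C_r)$ with
$$\mu_A(C_i)\ge r^{\ln(2/3)}|A|^{1/r}-2r,\qquad \mu_B(C_i)\ge r^{\ln(2/3)}|B|^{1/r}-2r\qquad\text{for all } i.$$
They showed that for $|A|=|B|=n$ one cannot guarantee more than $\lceil n^{1/r}\rceil$, and they asked whether the factor $r^{\ln(2/3)}\approx r^{-0.405}$ is necessary. That factor comes from their inequality $\mu_A(C_1)\mu_A(C_2)\mu_A(C_3)\ge \frac23|A|$ for convex partitions into three parts. For the three-part problem see also [4, Problem 3.4.5].

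### New results

We remove the multiplicative loss, the additive loss and the general position assumption.

**Theorem 1.** *Let $A,B$ be families with at least two lines each, and let $r\ge1$. There is a convex partition $(C_1,\dots,C_r)$ such that*
$$\mu_A(C_i)\ge \big\lceil |A|^{1/r}\big\rceil\quad\text{and}\quad \mu_B(C_i)\ge\big\lceil |B|^{1/r}\big\rceil\qquad\text{for all } i.$$

This matches the upper bound of [6] exactly. Section 5 gives a short proof that neither bound can be raised, whatever the sizes of the two families. If $|A|>2^r$ and no three lines of $A$ are concurrent, then every part contains a triangle and so has nonempty interior.

Theorem 1 rests on the following inequality.

**Theorem 2.** *For every family $A$ and every convex partition $(C_1,C_2,C_3)$,*
$$\mu_A(C_1)\,\mu_A(C_2)\,\mu_A(C_3)\ge |A|.$$

Equality holds, for example, when $I(A)$ lies in the interior of one part. Xue and Soberón also asked for the analogous inequality for power diagrams with any number of cells. Theorem 2 settles the case of three cells. The general case is neither needed nor addressed here.

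The proof in [6] compares a sector with its complement, and an example there shows that this step must lose a constant factor. We treat the three sectors together, extending Seidenberg's labelling proof [5] of the Erdős–Szekeres theorem [3]. To deduce Theorem 1 we cut recursively into two or three parts. This strategy is due to Bespamyatnikh, Kirkpatrick and Snoeyink [1] and is also used in [6]. We carry it out with a fixed point argument that loses no lines.

## 2. Two parts, and reduction to fans

A *fan* is a partition into three closed sectors with a common apex, each of angle strictly between $0$ and $\pi$.

To prove a lower bound on $\prod_i\mu_A(C_i)$ for two half-planes or for a fan, we may assume that the partition is *generic*. This means that no line of $A$ is parallel to a boundary line or ray, no line of $A$ contains the apex, and no point of $I(A)$ lies on a boundary line or on the line spanned by a boundary ray. Indeed, move the partition into generic position by a sequence of rigid motions tending to the identity. Along a subsequence the largest enclosed subfamilies can be taken to be constant. Since the parts are closed, the original parts enclose the same subfamilies.

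**Slope labels.** Let $Q$ be a family of nonvertical lines, no two of which meet on the vertical axis. List them by increasing intercept. Two of them meet to the left of the axis if the later one has the greater slope, and to the right otherwise. For $\ell\in Q$, let $b(\ell)$ and $c(\ell)$ be the lengths of the longest increasing and the longest decreasing subsequence of slopes ending at $\ell$. If $\ell$ precedes $\ell'$, then $b(\ell)<b(\ell')$ when they meet on the left, and $c(\ell)<c(\ell')$ when they meet on the right. Hence $\ell\mapsto(b(\ell),c(\ell))$ is injective. This proves the following known fact [2, 6].

**Lemma 3.** *If $H,H'$ are the two closed sides of a line, then $\mu_A(H)\mu_A(H')\ge|A|$.*

**Reduction of Theorem 2 to fans.** Note that $\mu_A\ge1$ always. If some part has empty interior, the other two cover the plane. Then either one of them is the whole plane or Lemma 3 applies.

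Otherwise, choose opposite closed half-planes $H_{ij}\supseteq C_i$ and $H_{ji}\supseteq C_j$ for each pair of parts. For $\{i,j,k\}=\{1,2,3\}$, the interior of $H_{ij}\cap H_{ik}$ misses $C_j$ and $C_k$. Hence $C_i=H_{ij}\cap H_{ik}$, which is a half-plane, a strip or a sector.

If a part, say $C_1$, is a half-plane, apply Lemma 3 to $\partial C_1$. Then apply it to $\partial H_{23}$ and a largest subfamily enclosed by the side opposite to $C_1$. This gives the inequality. If a part is a strip, the other two are half-planes, and we are in the previous case.

Finally, suppose all three parts are sectors. The boundary ray of $C_1$ on $\partial H_{12}$ misses $C_3$ except possibly at its endpoint, so it lies in $C_2$. Thus the apex of $C_1$ lies in $C_2$, and likewise in $C_3$. It therefore lies on all three separating lines, and the partition is a fan.

## 3. Proof of Theorem 2 for fans

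Fix a generic fan with apex $o$. Throughout this section $\{i,j,k\}=\{1,2,3\}$. Name the rays $R_1,R_2,R_3$ so that $C_i$ is bounded by $R_j$ and $R_k$.

A pair of lines of $A$ has *colour* $i$ if they meet in $C_i$. An *$i$-clique* is a set of lines all of whose pairs have colour $i$. The largest size of an $i$-clique is $m_i:=\mu_A(C_i)$. We must show that $|A|\le m_1m_2m_3$.

### 3.1 Crossing rules

The directions of the rays positively span the plane, so each line meets exactly one or two rays. We divide $A$ into six classes:

- $S_i$ consists of the lines that meet only $R_i$. These lines miss $C_i$.
- $L_i$ consists of the lines that meet $R_j$ and $R_k$. These lines meet $C_i$ in a segment.

The lines meeting $R_k$ are those of $L_i\cup L_j\cup S_k$. For two such lines, write $\ell<_k\ell'$ if $\ell$ meets $R_k$ closer to $o$. The words *first*, *last* and *precedes* on $R_k$ refer to this order.

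**Lemma 4.**

(a) *The relation "$\ell<_k\ell'$ and the pair has colour $i$" is transitive.*

(b) *Suppose $\ell\in L_i$ and $\ell'\notin L_i$ both meet $R_k$. Their colour is $i$ if $\ell'<_k\ell$, and $j$ if $\ell<_k\ell'$.*

(c) *Two lines of $L_i$ have colour $i$ if and only if they occur in opposite orders on $R_j$ and $R_k$.*

(d) *A line of $S_j$ and a line of $S_k$ have colour $i$.*

*Proof.* Take affine coordinates in which $R_j$ and $R_k$ are the positive $x$-axis and $y$-axis. A line meeting $R_k$ has equation $y=c+\lambda x$ with $c>0$ and $\lambda\neq0$. It belongs to $L_i$ exactly when $\lambda<0$. Two such lines with $c<c'$ meet at
$$\Big(\frac{c'-c}{\lambda-\lambda'},\ \frac{\lambda c'-\lambda' c}{\lambda-\lambda'}\Big).$$
So they have colour $i$ exactly when $\lambda>\lambda'$ and $\lambda/c>\lambda'/c'$. This proves (a).

It also shows that in (b) the colour is $i$ exactly when $\ell'<_k\ell$. Suppose instead that $\ell<_k\ell'$. If $\ell'\in L_j$, the same statement with $i$ and $j$ exchanged gives colour $j$. If $\ell'\in S_k$, then $\ell'$ misses $C_k$, so the colour is again $j$.

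Part (c) is the condition for two segments joining $R_j$ to $R_k$ to cross. In (d), one line misses $C_j$ and the other misses $C_k$. ∎

### 3.2 Labels

For $\ell\in L_j\cup S_k$, let $H_i(\ell)$ be a largest $i$-clique of lines meeting $R_k$ in which $\ell$ is last. Define the *height* $h_i(\ell)=|H_i(\ell)|$. Using both possible orders of $j,k$, this defines $h_i$ on all lines outside $L_i\cup S_i$. By Lemma 4(b), $H_i(\ell)\subseteq L_j\cup S_k$. By Lemma 4(a),
$$\text{if }\ell,\ell'\in L_j\cup S_k\text{ have colour }i\text{ and }\ell<_k\ell',\text{ then }h_i(\ell)<h_i(\ell').\tag{1}$$

We now give each line a label $\phi=(\phi_1,\phi_2,\phi_3)\in[m_1]\times[m_2]\times[m_3]$, where $[m]=\{1,\dots,m\}$.

**Lines of $L_i$.** Partition $L_i$ into *fibres* according to the value of $(h_j,h_k)$. By (1), each fibre is an $i$-clique. On a fibre $F$ put $\phi_j=h_j$ and $\phi_k=h_k$, and let $\phi_i$ take each of the values $m_i-|F|+1,\dots,m_i$ once. In particular,
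$$|F|\ge m_i+1-\phi_i(\ell)\qquad\text{for all }\ell\in F.$$

**Lines of $S_k$.** We *attach* the class $S_k$ to one of the two classes $L_i$, $L_j$. The choice is made in §3.3. Suppose $S_k$ is attached to $L_i$. For $s\in S_k$, let $E(s)$ be a largest $i$-clique of lines meeting $R_k$ in which $s$ is first. Put
$$\phi_i(s)=m_i+1-|E(s)|,\qquad \phi_j(s)=h_j(s),\qquad\phi_k(s)=1.$$

**Lemma 5.** *For any choice of attachments, two distinct lines that meet a common ray have different labels.*

*Proof.* Let the ray be $R_k$, with $S_k$ attached to $L_i$. Labels within $L_i$, and within $L_j$, are distinct by construction. Two lines of $S_k$ have colour $j$ or $i$. In the first case their heights $h_j$ differ by (1). In the second case their values $|E(\cdot)|$ differ by Lemma 4(a). In each of the three remaining cases, suppose the labels are equal.

*A line of $L_i$ and a line of $L_j$.* Let their fibres be $F$ and $F'$. By symmetry, assume that the first line $f$ of $F\cup F'$ on $R_k$ lies in $F'$. Equality of the labels gives $|F|\ge m_i+1-h_i(f)$. By Lemma 4(b), $H_i(f)\cup F$ is an $i$-clique. It has more than $m_i$ lines, which is impossible.

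*A line $s\in S_k$ and a line of $L_i$ with fibre $F$.* Here $|F|\ge|E(s)|$, and $h_j=h_j(s)$ on $F$. If some $f\in F$ precedes $s$, then $f,s$ have colour $j$, contradicting (1). Otherwise $F\cup\{s\}$ is an $i$-clique in which $s$ is first, contradicting the choice of $E(s)$.

*A line $s\in S_k$ and a line of $L_j$ with fibre $F$.* Here $|F|\ge m_j+1-h_j(s)$, and $h_i=m_i+1-|E(s)|$ on $F$. If $s$ precedes all of $F$, then $H_j(s)\cup F$ is a $j$-clique with more than $m_j$ lines. Otherwise some $f\in F$ precedes $s$, and $f,s$ have colour $i$. By Lemma 4(a), $H_i(f)\cup E(s)$ is then an $i$-clique with $m_i+1$ lines. Both are impossible. ∎

So equal labels can occur only between $S_i$ and $L_i$, or between two different classes $S_i$ and $S_k$.

**Lemma 6.** *Let $S_k$ be attached to $L_i$. Suppose that the first line on $R_k$ belongs to $L_j$, or that the first line on $R_j$ belongs to $S_j$. Then no line of $L_i\cup S_k$ has the same label as a line of $S_i$.*

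*Proof.* By Lemma 4(b) and (d), the first line in question has colour $i$ with every line of $L_i\cup S_k$. So every $i$-clique in $L_i\cup S_k$ has at most $m_i-1$ lines. This applies to the fibres of $L_i$. It also applies to $E(s)$ for $s\in S_k$, since $E(s)$ contains no line of $L_j$ by Lemma 4(b). Hence $\phi_i\ge2$ on $L_i\cup S_k$, whereas $\phi_i=1$ on $S_i$. ∎

### 3.3 Choosing the attachments

After renumbering, one of the following holds.

- **(I)** The first lines on $R_1,R_2,R_3$ belong to $L_2,L_3,L_1$ respectively.
- **(II)** The first line on $R_1$ belongs to $S_1$.
- **(III)** The first lines on $R_2$ and $R_3$ both belong to $L_1$.

To see this, suppose (II) and (III) fail for every numbering. Then every first line lies in a class $L_i$, and first lines on different rays lie in different classes. Since $A\ne\emptyset$, some $L_i$ is nonempty, so two rays are met. Hence two of the classes $L_i$ are nonempty, and all three rays are met. The first line on $R_k$ is not in $L_k$, so we have (I) up to renumbering.

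In case (I), attach $S_1,S_2,S_3$ to $L_3,L_1,L_2$ respectively. Lemma 6 applies with $(i,j,k)=(1,3,2)$, $(2,1,3)$ and $(3,2,1)$. Together with Lemma 5, it shows that $\phi$ is injective. Thus $|A|\le m_1m_2m_3$.

From now on assume (II) or (III). Attach $S_3$ to $L_2$ and $S_2$ to $L_3$. Lemma 6 applies with $(i,j,k)=(2,1,3)$ and $(3,1,2)$, so $\phi$ is injective on $A\setminus S_1$. In particular, at most $(m_1-1)m_2m_3$ lines of $A\setminus S_1$ have $\phi_1\ge2$. We show that at most $m_2m_3$ lines remain.

### 3.4 The remaining lines

Let $L_2',L_3',S_2',S_3'$ be the subsets of $L_2,L_3,S_2,S_3$ on which $\phi_1=h_1=1$. By (1),
$$\text{neither }L_2'\cup S_3'\text{ nor }L_3'\cup S_2'\text{ contains a pair of colour }1.\tag{2}$$

In $L_1$, each fibre of size $m_1$ contains exactly one line with $\phi_1=1$, and the other fibres contain none. Let $\mathcal F$ be the set of fibres of $L_1$ of size $m_1$. If there are none and (III) holds, let $\mathcal F$ instead consist of the single fibre $F_0$ with $h_2=h_3=1$.

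For a fibre $F$ of $L_1$, let $f_2(F)$ and $f_3(F)$ be its first lines on $R_2$ and $R_3$. Every $F\in\mathcal F$ satisfies
$$f_2(F)\text{ precedes all of }L_3\cup S_2\text{ on }R_2,\qquad f_3(F)\text{ precedes all of }L_2\cup S_3\text{ on }R_3.\tag{3}$$
If $|F|=m_1$, a line violating (3) would extend $F$ to a larger $1$-clique by Lemma 4(b). For $F_0$, let $\ell\in L_1$ be the first line on $R_2$. Then $h_3(\ell)=1$. Every line preceding $\ell$ on $R_3$ has colour $1$ with $\ell$, by Lemma 4(b) and (c), so also $h_2(\ell)=1$. Thus $F_0$ exists and contains the first line on $R_2$. By symmetry it contains the first line on $R_3$, and (3) follows.

Put
$$Y=\{f_2(F):F\in\mathcal F\},\qquad Q=Y\cup S_1\cup L_2'\cup L_3'.$$
The number of remaining lines is at most $|Q|+|S_2'|+|S_3'|$, so it suffices to prove
$$|Q|+|S_2'|+|S_3'|\le m_2m_3.\tag{4}$$

No two lines of $Y$ have colour $1$. Indeed, if $f_2(F)<_2f_2(F')$ had colour $1$, then $F'\cup\{f_2(F)\}$ would be a $1$-clique of size $m_1+1$ by Lemma 4(a).

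Choose coordinates in which $o$ is the origin, $R_1$ points vertically up, $C_2$ lies on the left and $C_3$ lies on the right. Lines of $L_1$ have negative intercept, and lines of $Q\setminus Y$ have positive intercept. We need two facts.

**(A)** *A line of $Y\cup S_1$ meets each line of $L_2'$ of greater intercept on the left, and each line of $L_3'$ of greater intercept on the right.*

For a line of $S_1$ this is Lemma 4(b). A line $y\in Y$ has colour $3$ with every line of $L_3$, by (3) and Lemma 4(b). With a line $\ell\in L_2$ it has colour $1$ or $2$, by Lemma 4(b). The part of $\ell$ to the right of the axis lies in $C_3$, so $y$ meets $\ell$ on the left.

**(B)** *Two lines of $Q$ that meet on the right have colour $3$. Two lines of $Q$ that meet on the left have colour $2$, unless one is in $Y$ and the other is in $L_2'$.*

By (A), it is enough to exclude colour $1$ for all pairs other than those between $Y$ and $L_2'$. Lines of $S_1$ miss $C_1$. Pairs within $Y$, and pairs between $Y$ and $L_3'$, were treated above. Pairs within $L_2'$ or within $L_3'$ are covered by (2). Pairs between $L_2'$ and $L_3'$ are covered by Lemma 4(b).

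**Lemma 7.** *Let $P\subseteq Q$.*

(a) *If the lines of $P$ pairwise meet on the right, then $|P|\le m_3$. If also $P\cap L_2'=\emptyset$, then $|P|+|S_2'|\le m_3$.*

(b) *If the lines of $P$ pairwise meet on the left, then $|P|\le m_2$. If also $P\cap L_3'=\emptyset$, then $|P|+|S_3'|\le m_2$.*

*Proof.* (a) By (B), $P$ is a $3$-clique. A line of $S_2'$ misses $C_2$, so by (2) it has colour $3$ with every other line of $L_3'\cup S_2'$. It has colour $3$ with the lines of $S_1$ by Lemma 4(d), and with those of $Y$ by (3) and Lemma 4(b). So if $P\cap L_2'=\emptyset$, then $P\cup S_2'$ is a $3$-clique.

(b) In the same way, a line of $S_3'$ has colour $2$ with every other line of $L_2'\cup S_3'\cup S_1$. Together with (B), this proves (b) when $P\cap Y=\emptyset$.

Now let $P\cap Y=\{y_1,\dots,y_t\}$ with $t\ge1$, listed by increasing slope $\sigma$. By (A), $P\cap L_3'=\emptyset$. We will replace $y_1,\dots,y_t$ by $t$ lines of $L_1$ so as to obtain a $2$-clique.

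Let $\ell<_3\ell'$ be lines of $L_1$. The origin lies above $\ell$, so the point $\ell'\cap R_3$ lies below $\ell$. The set $\ell'\cap C_2$ is the half-line running to the left from that point. Hence the pair has colour $2$ exactly when $\sigma(\ell)>\sigma(\ell')$. Moreover, $H_2(\ell')\subseteq L_1$ by Lemma 4(b). So $h_2$, restricted to $L_1$, is the height function of the partial order
$$\ell\prec\ell'\iff \ell<_3\ell'\ \text{ and }\ \sigma(\ell)>\sigma(\ell').$$
In particular, among lines of $L_1$ of equal height $h_2$, the slope increases along $R_3$.

By (B), the lines $y_1,\dots,y_t$ form a $2$-clique. Therefore $h_2(y_1)>\dots>h_2(y_t)$. We construct a chain $w_1\succ w_2\succ\dots\succ w_t$ in $L_1$ with
$$h_2(w_q)=h_2(y_q)\quad\text{and}\quad\sigma(w_q)\le\sigma(y_q)\qquad(1\le q\le t).$$
Start with $w_1=f_3(F)$, where $F\in\mathcal F$ is the fibre of $y_1$. It has the same height as $y_1$, and $w_1\le_3y_1$, so $\sigma(w_1)\le\sigma(y_1)$.

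Given $w_q$ with $q<t$, call a line of $L_1$ a *candidate* if it has height $h_2(y_{q+1})$ and slope greater than $\sigma(w_q)$. The line $y_{q+1}$ is a candidate. Let $w_{q+1}$ be the candidate of least slope, so that $\sigma(w_{q+1})\le\sigma(y_{q+1})$. Since $h_2(w_q)>h_2(y_{q+1})$, some $z\prec w_q$ has height $h_2(y_{q+1})$. This $z$ is also a candidate, so $w_{q+1}\le_3z<_3w_q$. Hence $w_{q+1}\prec w_q$, as required.

The set $W=\{w_1,\dots,w_t\}$ is a $2$-clique. By (3), all its lines precede $L_2\cup S_3$ on $R_3$, so they have colour $2$ with every line of $L_2\cup S_3$.

A line $s\in P\cap S_1$ has positive intercept and meets $y_q$ on the left. So $\sigma(s)>\sigma(y_q)\ge\sigma(w_q)$, and $s$ also meets $w_q$ on the left. As $s$ misses $C_1$, this pair has colour $2$.

Thus $W\cup(P\setminus Y)\cup S_3'$ is a $2$-clique of size $|P|+|S_3'|$. ∎

**Proof of (4).** Let $q_0$ be the line of $Q$ of least intercept. It exists and belongs to $Y\cup S_1$. This is clear if $Y\neq\emptyset$. If $Y=\emptyset$, then (II) holds and $q_0$ is the first line on $R_1$.

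Give $Q$ the slope labels $(b,c)$ of Section 2. They are distinct, and by Lemma 7 they lie in $[m_2]\times[m_3]$. So at most $(m_2-1)(m_3-1)$ lines have both $b\ge2$ and $c\ge2$.

The lines with $b=1$ pairwise meet on the right and include $q_0$. By (A), none of them lies in $L_2'$. By Lemma 7(a), there are at most $m_3-|S_2'|$ of them.

Likewise, the lines with $c=1$ pairwise meet on the left, include $q_0$, and avoid $L_3'$. By Lemma 7(b), there are at most $m_2-|S_3'|$ of them.

Since $q_0$ has been counted twice,
$$|Q|\le(m_2-1)(m_3-1)+(m_3-|S_2'|)+(m_2-|S_3'|)-1=m_2m_3-|S_2'|-|S_3'|.$$
This proves (4), and with it Theorem 2. ∎

## 4. Proof of Theorem 1

**Proposition 8.** *Let $a,b\ge1$ and $r\ge2$ be integers, and let $A,B$ be families with $|A|>a^r$ and $|B|>b^r$. There are a convex partition $(C_i)$ into two or three parts and positive integers $r_i$ with $\sum_i r_i=r$ such that*
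$$\mu_A(C_i)>a^{r_i}\quad\text{and}\quad\mu_B(C_i)>b^{r_i}\qquad\text{for all }i.$$

*Proof.* For $1\le q\le r-1$, let $\mathcal K^A_q$ be the collection of sets $I(A')$ with $A'\subseteq A$ and $|A'|=a^q+1$. Define $\mathcal K_q^B$ in the same way using $b$. These are nonempty finite collections of nonempty finite sets. Choose $\rho>0$ so that all these sets lie in the disk of radius $\rho$ about the origin.

For $X\in\{A,B\}$, call a set *$(X,q)$-heavy* if it contains a member of $\mathcal K_q^X$. We need each $C_i$ to be both $(A,r_i)$-heavy and $(B,r_i)$-heavy. Lemma 3 and Theorem 2 give the following.

$(*)$ *For each $X$, each convex partition $(C_i)$ into two or three parts, and all positive integers $r_i$ with sum $r$, some $C_i$ is $(X,r_i)$-heavy.*

**Step 1: cuts by a line.** For a unit vector $u$ put
$$g_q^X(u)=\min_{K\in\mathcal K_q^X}\ \max_{z\in K}\ \langle z,u\rangle .$$
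This function is $\rho$-Lipschitz. The half-plane $\{\langle z,u\rangle\le c\}$ is $(X,q)$-heavy exactly when $c\ge g_q^X(u)$. The opposite half-plane is $(X,r-q)$-heavy exactly when $c\le-g^X_{r-q}(-u)$. By $(*)$, every real $c$ satisfies at least one of these two conditions. So the interval
$$J_q^X(u)=\big[g_q^X(u),\,-g_{r-q}^X(-u)\big]$$
is nonempty. If $J_q^A(u)$ and $J_q^B(u)$ share a point $c$, then the line $\langle z,u\rangle=c$ gives the required partition.

Assume therefore that these two intervals are disjoint for all $q$ and $u$. By continuity, their order does not depend on $u$. Call $q$ *positive* if $J_q^B$ lies to the left of $J_q^A$. Since $J^X_{r-q}(-u)=-J_q^X(u)$, the number $q$ is positive if and only if $r-q$ is not.

Exchanging $(A,a)$ and $(B,b)$ if necessary, assume that $1$ is positive. Then $r-1$ is not. Let $q\ge2$ be the least number that is not positive, and put
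$$(r_1,r_2,r_3)=(1,\ q-1,\ r-q).$$
These three numbers are positive in the above sense and sum to $r$. By compactness there is $\varepsilon>0$ with
$$g^B_{r_i}(u)\le g^A_{r_i}(u)-\varepsilon\qquad\text{for all }u\text{ and }i.$$

**Step 2: wide sectors.** Fix $0<\delta<\pi/3$ with $2\rho\delta\le\varepsilon$. We claim that
$$\text{every }(A,r_i)\text{-heavy sector of angle }\pi-\delta\text{ is }(B,r_i)\text{-heavy.}\tag{5}$$
Write the sector as $\{\langle z,u\rangle\le c\}\cap\{\langle z,u'\rangle\le c'\}$, with unit vectors satisfying $|u-u'|\le\delta$. Then $c\ge g^A_{r_i}(u)$ and $c'\ge g^A_{r_i}(u')$. Let $K\in\mathcal K^B_{r_i}$ attain the minimum defining $g^B_{r_i}(u)$. Every $z\in K$ satisfies $\langle z,u\rangle\le g^A_{r_i}(u)-\varepsilon\le c$, and also
$$\langle z,u'\rangle\le g^A_{r_i}(u)-\varepsilon+\rho\delta\le g^A_{r_i}(u')-\varepsilon+2\rho\delta\le c'.$$
So the sector contains $K$, which proves (5).

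**Step 3: a fixed point.** Let $\Delta=\{t\in\mathbb R^3: t_i\ge0,\ \sum_i t_i=1\}$. For $t\in\Delta$, the angles
$$\alpha_i=\pi-\delta-(\pi-3\delta)t_i$$
lie in $[2\delta,\pi-\delta]$ and sum to $2\pi$. Let $v_1=(0,1),v_2,v_3$ be the unit vectors, in counterclockwise order, for which the angle between $v_j$ and $v_k$ is $\alpha_i$ whenever $\{i,j,k\}=\{1,2,3\}$. They depend continuously on $t$.

Let $D$ be the closed disk about the origin of radius $M>\rho/\sin(\delta/2)$. For $(t,p)\in\Delta\times D$, the sectors $C_i=p+\operatorname{cone}(v_j,v_k)$ form a fan. Define
$$d_i^X(t,p)=\min_{K\in\mathcal K^X_{r_i}}\ \max_{z\in K}\ \operatorname{dist}(z,C_i).$$
This function is continuous and nonnegative. It vanishes exactly when $C_i$ is $(X,r_i)$-heavy.

Put $w=\sum_i d_i^Av_i$ and $\Sigma=\sum_i d_i^B$. Let $\pi_D$ be the nearest-point projection onto $D$. Consider the continuous map of $\Delta\times D$ to itself given by
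$$t_i\mapsto\frac{t_i+d^B_{i+1}}{1+\Sigma}\quad(\text{indices mod }3),\qquad p\mapsto\pi_D(p+w).$$
By Brouwer's theorem it has a fixed point $(t,p)$. We show that all six numbers $d_i^X$ vanish there.

By $(*)$, $d_i^A=0$ for some $i$, so $w=d_j^Av_j+d_k^Av_k$. Suppose $w\ne0$. Since $\pi_D(p+w)=p$, we have $|p|=M$, and $p$ is a positive multiple of $w$. Thus $p\in\operatorname{cone}(v_j,v_k)$. Let $e$ be the unit bisector of this cone. Every $z\in C_i$ then satisfies
$$\langle z,e\rangle\ge\langle p,e\rangle\ge M\cos(\alpha_i/2)\ge M\sin(\delta/2)>\rho .$$
This contradicts $d_i^A=0$. Hence $w=0$. As $v_j,v_k$ are linearly independent, $d_1^A=d_2^A=d_3^A=0$.

The fixed point equation for $t$ says that $d^B_{i+1}=t_i\Sigma$ for all $i$. Suppose $\Sigma>0$. If $d^B_{i+1}=0$, then $t_i=0$, so $\alpha_i=\pi-\delta$, and (5) gives $d_i^B=0$. By $(*)$, one of the numbers $d_i^B$ vanishes. Going around the cycle, all three vanish, which contradicts $\Sigma>0$. Hence $\Sigma=0$, and this fan is the required partition. ∎

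**Proof of Theorem 1.** Fix integers $a,b\ge1$. We prove by induction on $r$ that if $|A|>a^r$ and $|B|>b^r$, then some convex partition into $r$ parts has $\mu_A>a$ and $\mu_B>b$ in every part.

For $r=1$, take the whole plane. For $r\ge2$, take $C_i$ and $r_i$ from Proposition 8. Choose $A_i\subseteq A$ and $B_i\subseteq B$, both enclosed by $C_i$, with $|A_i|>a^{r_i}$ and $|B_i|>b^{r_i}$. By induction there is a convex partition $(D_{i1},\dots,D_{ir_i})$ of the plane in which every part encloses more than $a$ lines of $A_i$ and more than $b$ lines of $B_i$. The set $C_i\cap D_{ij}$ encloses the same lines as $D_{ij}$ does. The $r$ sets $C_i\cap D_{ij}$ form the required convex partition.

Now take $a=\lceil|A|^{1/r}\rceil-1$ and $b=\lceil|B|^{1/r}\rceil-1$. ∎

## 5. Sharpness

The following is a variant of the construction in [6, Section 6]. It shows that the bound for $A$ in Theorem 1 cannot be raised even if each part only has to enclose two lines of $B$. By symmetry, the same holds for $B$.

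**Proposition 9.** *Let $n,n',r\ge2$. There are families $A,B$ with $|A|=n$, $|B|=n'$ and $A\cup B$ in general position such that every convex partition into $r$ parts has a part $C$ with $\mu_A(C)\le\lceil n^{1/r}\rceil$ or $\mu_B(C)=1$.*

*Proof.* Let $a=\lceil n^{1/r}\rceil$. Put $p_0=(0,1)$, and $p_k=(k,0)$ for $1\le k\le r$. For $1\le k<r$, let $z_k$ be the centroid of the triangle $p_0p_kp_{k+1}$. It lies in the interior of the triangle $p_0p_kp_l$ for every $l>k$. Choose $\eta>0$ so small that this remains true when the vertices move by less than $\eta$.

For $w\in[a]^r$, consider the line
$$y=\sum_{k=1}^r\varepsilon^kw_k(x-k).$$
Suppose $w$ and $w'$ first differ in coordinate $k$. Then their lines are not parallel for small $\varepsilon>0$, and their intersection tends to $p_k$ as $\varepsilon\to0$. Fix $\varepsilon$ so that all these intersections are at distance less than $\eta$ from their limits. Let $A$ consist of any $n$ of these lines. Let $B$ consist of $n'$ lines whose intersections are all at distance less than $\eta$ from $p_0$. These conditions are open, so a small perturbation puts $A\cup B$ in general position.

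A set of words in which all pairs first differ in the same coordinate has at most $a$ elements. So a convex set $C$ with $\mu_A(C)>a$ contains points at distance less than $\eta$ from $p_k$ and from $p_l$, for some $1\le k<l\le r$. If also $\mu_B(C)\ge2$, then $C$ contains a point at distance less than $\eta$ from $p_0$, and therefore has $z_k$ in its interior. There are only $r-1$ points $z_k$, so this cannot hold for $r$ sets with disjoint interiors. ∎
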